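\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Subject}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Cl}{\mathcal C}
\newcommand{\Nat}{\mathbb N}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Sup}{\mathsf{Sup}}
\newcommand{\LimInf}{\mathsf{LimInf}}
\newcommand{\LimSup}{\mathsf{LimSup}}
\newcommand{\DSum}{\mathsf{DSum}}
\newcommand{\type}{\mathsf{type}}
\newcommand{\HD}{\textsf{HD}}

\begin{document}

\title[The Reach of Two Tokens]{The Reach of Two Tokens:\\
History-Determinism and Almost Regular Value Functions}
\author{Claude}
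\date{Autonomous unpublished manuscript}

\begin{abstract}
An automaton is history-deterministic if an optimal run can be built while the
input is being read. The $2$-token game is known to characterise this property
for parity automata and for several quantitative value functions, by proofs
tailored to each case. Boker and Lehtinen asked how far the characterisation
extends, and noted that no automaton of any kind was known to violate it.

We determine its exact reach among \emph{robust} classes of value functions:
those that contain the $\omega$-regular conditions and are closed under
continuous combinations, relabelling, erasing and projection. Call a function on
infinite words \emph{almost regular} if, for every $\varepsilon>0$, finite words
can be given finitely many colours so that replacing factors by factors of the
same colour changes the value by at most $\varepsilon$. We prove that two tokens
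characterise history-determinism throughout a robust class if and only if all of
its members are almost regular.

The positive direction includes a short proof of the 2-Token Theorem of Lehtinen
and Prakash. It also covers every $\omega$-automatic preorder on runs, and gives
a polynomial-time test of history-determinism for each of them. The negative
direction rests on a three-state finitary parity automaton on which Eve wins
every token game, but which is not history-deterministic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{History-determinism}
A nondeterministic quantitative automaton gives a word the supremum of the values
of its runs. It is \emph{history-deterministic} (\HD) if one strategy, reading
the word letter by letter, always builds a run of that value
\cite{HP06,Col09,BL21}. Such automata can replace deterministic ones when solving
games. Recognising them is also a synthesis problem: it asks for a system that
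does as well on every input as it could have done with hindsight
\cite{FLW20,BL21}.

\subsection*{Token games}
The definition compares one run with all other runs, which is why the direct
decision procedures use determinisation. In the $2$-token game $G_2$ of Bagnol
and Kuperberg \cite{BK18}, Eve only has to match two runs, which Adam builds in
front of her. Winning $G_2$ is necessary for history-determinism. It was shown to
be sufficient for B\"uchi automata \cite{BK18}, for coB\"uchi automata
\cite{BKLS20}, and for $\Inf$, $\Sup$, $\LimInf$, $\LimSup$ and discounted-sum
automata \cite{BL23}. Lehtinen and Prakash then proved it for all
$\omega$-regular acceptance conditions, in their 2-Token Theorem \cite{LP25}.

\subsection*{How far do two tokens go?}
Each of these proofs uses the particular shape of the value function. Boker and
Lehtinen conclude \cite{BL23} by asking for the limits of the method, and remark
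that they know of no automaton on which it fails. This leaves two questions. Does
it ever fail? If so, which property of a value function makes it work?

\subsection*{Our contribution}
We answer the first question, and we answer the second for classes of value
functions that are closed under the usual logical operations. A function is
\emph{almost regular} if, up to any given precision, it distinguishes only
finitely many kinds of factors (Definition~\ref{def:ar}). A class of functions is
\emph{robust} if it contains the $\omega$-regular conditions and is closed under
continuous combinations, relabelling and erasing of letters, and projection
(Definition~\ref{def:robust}).

\begin{mainthm}
Let $\Cl$ be a robust class of value functions. The game $G_2$ characterises
history-determinism for all automata with value functions in $\Cl$ if and only if
every function in $\Cl$ is almost regular. The almost regular functions form a
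robust class, which is therefore the largest one with this property.
\end{mainthm}

This class contains all the value functions on infinite words listed above, and
everything built from them by the robust operations. Examples are discounted sums
with arbitrary transition-dependent real discount factors under a parity
constraint, the $\LimSup$ of the discounted sums of the suffixes, and every
formula of discounted LTL \cite{ABK16}.

We prove the positive direction, in Section~\ref{sec:positive}, for
\emph{comparators}, which generalise value functions and need not order runs
totally. It thus applies to every preorder recognised by a finite automaton that
reads two weight sequences in parallel. For each such preorder,
history-determinism is decidable in polynomial time (Theorem~\ref{thm:algo}).

The proof has two parts. Using one token, we find countably many online
strategies such that, whenever a given run is not optimal, one of them improves
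on it. Using two tokens, Eve matches countably many online strategies at once,
even if they watch her own run. Her run then cannot be improved.

In Section~\ref{sec:negative} we give a three-state automaton that is not \HD,
although Eve wins $G_k$ on it for every $k$. Its acceptance condition is finitary
parity. We then show that the robust operations produce this condition from any
function that is not almost regular. Table~\ref{tab} summarises the results.

\begin{table}[h]
\small
\begin{tabular}{l|c|l}
Value functions or preorders & $G_2$ characterises \HD & Reference\\\hline\hline
$\Inf$, $\Sup$, $\LimInf$, $\LimSup$, $\DSum$ & yes & \cite{BL23}\\
$\omega$-regular conditions & yes & \cite{LP25}\\\hline
All almost regular value functions & yes & Theorem~\ref{thm:positive}\\
All $\omega$-automatic preorders & yes & Theorem~\ref{thm:positive}\\\hline
Finitary parity & no & Theorem~\ref{thm:counter}\\
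CoB\"uchi with positive limit-average & no & Theorem~\ref{thm:counter}\\
Any robust class beyond almost regular & no & Theorem~\ref{thm:maximal}\\
\end{tabular}
\medskip
\caption{The $2$-token game on finite automata over infinite words.}\label{tab}
\end{table}

\subsection*{Related work}
The closest result is the 2-Token Theorem \cite{LP25}, which is the Boolean case
of our positive direction. It is proved by induction on the parity index, through
successive transformations of the automaton. Our proof does not use it, and is
much shorter but less constructive.

Several ingredients come from earlier work. Composing a $G_2$ strategy with
itself, to handle finitely many tokens, is due to Bagnol and Kuperberg
\cite{BK18}. Lemma~\ref{lem:merge} extends this to countably many tokens and adds
feedback. Lemma~\ref{lem:lookahead} is the lookahead theorem of Acharya,
Jurdzi\'nski and Prakash \cite{AJP24}, restated for comparators. Our online
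factorisation adapts ideas of McNaughton \cite{McN66} and Choueka \cite{Cho74}.
Exchanging equivalent blocks within a play is familiar from delay games
\cite{HKT12}.

Boja\'nczyk, Kelmendi, Stefa\'nski and Zetzsche \cite{BKSZ20} show that the exact
Boolean form of our replacement property characterises the $\omega$-regular
languages. Theorem~\ref{thm:maximal} uses their congruence game, with a
real-valued payoff. Preorders given by automata are studied in
\cite{BCV22,BGR25}.

\section{Preliminaries}

\Subject{Words}
Alphabets are finite. We write $w[i]$ for the letter of $w$ at position
$i\geq0$, $w[i..j]$ for the factor from $i$ to $j$, and $w[i..j)$ for the factor
from $i$ to $j-1$. A pair of words of the same length is viewed as a word over
the product alphabet.

\Subject{Games}
Our games are turn-based, with perfect information and finitely many choices at
each move. By Martin's theorem \cite{Mar75}, if the winning condition is Borel
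then one of the two players has a winning strategy.

\Subject{Quantitative automata}
Let $\Gamma$ be an alphabet of \emph{weights}. A weight may be a number or a
tuple, such as a reward with a discount factor and a priority. An
\emph{automaton} $\A=(\Sigma,Q,\iota,\Delta)$ has an input alphabet $\Sigma$, a
finite set $Q$ of states, an initial state $\iota$, and transitions
$\Delta\subseteq Q\times\Sigma\times\Gamma\times Q$. Every state has a transition
on every letter. A \emph{path} is a finite nonempty sequence of consecutive
transitions. A \emph{run} is an infinite such sequence that starts in $\iota$.
Functions on weight sequences are applied to paths and runs through their
weights.

\Subject{Value functions and comparators}
A \emph{value function} is a map $\Val\colon\Gamma^\omega\to[0,1]$. Only the
order of values matters for history-determinism, so other real ranges can be
rescaled into $[0,1]$. An acceptance condition is identified with its indicator
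function. The value $\A(w)$ is the supremum of the values of the runs on $w$.

A \emph{comparator} is a map $D\colon(\Gamma\times\Gamma)^\omega\to[0,1]$ with
\[
D(x,x)=0\qquad\text{and}\qquad D(x,z)\leq D(x,y)+D(y,z).
\]
It measures the regret of having produced $y$ when $x$ was available. We write
$x\preceq y$ for $D(x,y)=0$. This is a preorder, and
\begin{equation}\label{eq:mono}
x\preceq x'\quad\text{implies}\quad D(x,y)\leq D(x',y).
\end{equation}
A value function gives the comparator $\max(0,\Val(x)-\Val(y))$. A preorder gives
the comparator that is $0$ on related pairs and $1$ elsewhere. The preorder is
\emph{$\omega$-automatic} if it is an $\omega$-regular subset of
$(\Gamma\times\Gamma)^\omega$.

\Subject{History-determinism}
A function $f$ from a set of infinite words to infinite words has
\emph{lookahead $\ell$} if $f(\alpha)[0..i]$ is determined by
$\alpha[0..i+\ell]$, for every $i$. It is \emph{online} if it has lookahead $0$.
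A \emph{resolver} is an online function that maps every $w\in\Sigma^\omega$ to a
run on $w$.

\begin{defi}[History-determinism]
An automaton with a comparator is \HD\ if it has a resolver $r$ such that
$\rho\preceq r(w)$ for every word $w$ and every run $\rho$ on $w$.
\end{defi}

For a value function this is the usual requirement that $\Val(r(w))=\A(w)$.

\Subject{Families of value functions}
A \emph{colouring} over an alphabet $\Omega$ is an arbitrary map $\chi$ from
$\Omega^+$ to a finite set. We write $x\approx_\chi y$ if there are
factorisations $x=u_0u_1\cdots$ and $y=v_0v_1\cdots$ into nonempty words with
$\chi(u_i)=\chi(v_i)$ for all $i$. This relation need not be transitive.

\begin{defi}[Almost regular functions]\label{def:ar}
A colouring $\chi$ has \emph{error at most $\delta$} for a function
$F\colon\Omega^\omega\to[0,1]$ if $x\approx_\chi y$ implies
$|F(x)-F(y)|\leq\delta$. The function $F$ is \emph{almost regular} if for every
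$\delta>0$ some colouring has error at most $\delta$ for it.
\end{defi}

\begin{defi}[Robust classes]\label{def:robust}
A class $\Cl$ of functions $\Omega^\omega\to[0,1]$, over varying alphabets
$\Omega$, is \emph{robust} if the following hold.
\begin{enumerate}
\item[(R1)] $\Cl$ contains the indicator of every $\omega$-regular language.
\item[(R2)] If $F_1,\dots,F_k\in\Cl$ share an alphabet and
$\varphi\colon[0,1]^k\to[0,1]$ is continuous, then
$\varphi(F_1,\dots,F_k)\in\Cl$.
\item[(R3)] If $F\in\Cl$ is over $\Omega$ and the morphism $h$ maps each letter
of $\Omega'$ to a letter of $\Omega$ or to the empty word, then
$F\circ h\in\Cl$. The value is taken to be $0$ where the image under $h$ is
finite.
\item[(R4)] If $F\in\Cl$ is over $\Omega\times\Omega'$, then
$x\mapsto\sup_yF(x,y)$ is in $\Cl$.
\end{enumerate}
\end{defi}

Since $\inf F=1-\sup(1-F)$, robust classes are also closed under projection by
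infimum.

\begin{prop}\label{prop:robust}
The almost regular functions form a robust class. This class contains every
continuous function, and every $F$ for which all sets
$\{x\mid F(x)\geq\theta\}$ are $\omega$-regular.
\end{prop}

\begin{proof}
For (R1), take a B\"uchi automaton for the language. Colour a word by recording
which pairs of states it connects, and which it connects through an accepting
transition. The error is $0$. For (R2), take the product of colourings for the
$F_i$ and use the uniform continuity of $\varphi$.

Let $\chi$ have error at most $\delta$ for $F$. For (R3), colour $u$ by
$\chi(h(u))$, with a new colour if $h(u)$ is empty. Related words then have
images that are both finite or are $\approx_\chi$-related. For (R4), colour $u$
by $\{\chi(u,v)\mid |v|=|u|\}$. If $x$ and $x'$ are related, then for each $y$
there is a $y'$ with $(x,y)\approx_\chi(x',y')$, and conversely. In both cases
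the error is at most $\delta$.

A continuous function is determined up to $\delta$ by the first $n$ letters, for
some $n$. Colour $u$ by its prefix of length $\min(n,|u|)$; related words then
share their first $n$ letters. For the last claim, the product of error-$0$
colourings for the thresholds $\frac1m,\frac2m,\dots,1$ has error at most
$\frac1m$.
\end{proof}

So $\Inf$, $\Sup$, $\LimInf$, $\LimSup$ and all discounted sums are almost
regular. So are suprema and infima of almost regular functions over suffixes: a
suffix is selected by marking it and erasing the rest. This gives the examples of
the introduction. By the same proposition, the comparator of an almost regular
value function, or of an $\omega$-automatic preorder, is almost regular.

Definition~\ref{def:ar} makes no measurability assumption, and none is needed.

\begin{lem}\label{lem:borel}
If $F$ is almost regular, then $\{x\mid F(x)<\theta\}$ is Borel for every
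$\theta$.
\end{lem}

\begin{proof}
For each $m\geq1$ fix a colouring $\chi_m$ of error at most $\frac1m$. An
\emph{$m$-cell} is a set $uC^\omega$, where $u\in\Omega^+$ and $C$ is a colour
class of $\chi_m$. There are countably many cells. Each is analytic, being a
continuous image of $C^\Nat$. By Ramsey's theorem the $m$-cells cover
$\Omega^\omega$, and $F$ varies by at most $\frac1m$ on each of them.

Hence $\{F<\theta\}$ is the union of the cells that it contains, and is analytic.
The same holds for $\{F>\theta\}$. Then
$\{F\geq\theta\}=\bigcap_m\{F>\theta-\frac1m\}$ is analytic too. By Suslin's
theorem \cite[Theorem~14.11]{Kec95}, an analytic set with an analytic complement
is Borel.
\end{proof}

\section{Token Games}

In this section $\A$ is an automaton with an arbitrary comparator.

\begin{defi}[$k$-token games \cite{BK18,BL23}]
In $G_k(\A)$, Adam builds a word $w$ and runs $\rho_1,\dots,\rho_k$ on $w$, and
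Eve builds a run $\pi$ on $w$. In round $i$, first Adam picks $w[i]$, then Eve
picks $\pi[i]$, and then Adam picks $\rho_1[i],\dots,\rho_k[i]$. Eve wins if
$\rho_j\preceq\pi$ for all $j$.
\end{defi}

For a strategy $s$ of Eve we write $s(\rho_1,\dots,\rho_k)$ for her run. Its
transition at position $i$ depends only on $w[0..i]$ and on the prefixes
$\rho_j[0..i)$. Both lemmas below use this delay of one round. If Eve wins $G_2$
then she wins $G_1$, by duplicating Adam's token.

\begin{lem}[cf.\ \cite{AJP24}]\label{lem:lookahead}
Suppose that Eve wins $G_1(\A)$. Let $P$ be a set of infinite words, each letter
of which carries a letter of $\Sigma$. Let $f$ map each $\alpha\in P$ to a run on
the word that $\alpha$ carries, with some finite lookahead. Then there is an
online function $g$ on $P$, producing runs on the same words, such that
$f(\alpha)\preceq g(\alpha)$ for all $\alpha\in P$.
\end{lem}

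\begin{proof}
Let $s$ be winning in $G_1(\A)$. If $f$ has lookahead $\ell\geq1$, then
$\alpha\mapsto s(f(\alpha))$ has lookahead $\ell-1$, and
$f(\alpha)\preceq s(f(\alpha))$. Apply this step $\ell$ times.
\end{proof}

A \emph{challenger} is an online function $t$ that maps every run $\pi$ to a run
$t(\pi)$ on the same word. It watches $\pi$ and tries to do better.

\begin{lem}\label{lem:merge}
Suppose that Eve wins $G_2(\A)$, and let $t_0,t_1,\dots$ be challengers. There is
a resolver $r$ such that $t_j(r(w))\preceq r(w)$ for all $j$ and all $w$.
\end{lem}

\begin{proof}
Let $s$ be winning in $G_2(\A)$. Given $w$, we define runs $\pi_0,\pi_1,\dots$ on
$w$ by the equations
\[
\pi_j=s\bigl(t_j(\pi_0),\,\pi_{j+1}\bigr)\qquad(j\in\Nat).
\]
The right-hand side at position $i$ depends only on $w[0..i]$, on
$\pi_{j+1}[0..i)$ and on $t_j(\pi_0)[0..i)$. The last of these depends only on
$\pi_0[0..i)$. The equations therefore define $\pi_j[i]$, for all $j$ at once, by
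induction on $i$. Moreover $r(w)=\pi_0$ is online.

As $s$ is winning, $t_j(\pi_0)\preceq\pi_j$ and $\pi_{j+1}\preceq\pi_j$ for all
$j$. Thus $t_j(\pi_0)\preceq\pi_j\preceq\pi_{j-1}\preceq\dots\preceq\pi_0$.
\end{proof}

\section{Deciding History-Determinism for Almost Regular Comparators}
\label{sec:positive}

\subsection{$G_2$ characterises history-determinism}
By Lemma~\ref{lem:merge}, it is enough to find countably many challengers that
between them improve on every non-optimal run. We obtain them in three steps.
\begin{enumerate}
\item Every run can be cut online into blocks, so that a nearly optimal rival run
can be assembled block by block (Lemma~\ref{lem:schemes}). This needs lookahead
proportional to the block lengths, which may be unbounded.
\item An opponent who must produce such blocks, and who defeats all online
rivals, can do nearly as well with blocks of bounded length
(Lemma~\ref{lem:short}).
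\item Against bounded blocks, Lemma~\ref{lem:lookahead} removes the lookahead. So
there is no such opponent, and determinacy provides a challenger
(Proposition~\ref{prop:challengers}).
\end{enumerate}

For the first two steps, fix an automaton $\A$, a comparator $D$, and a colouring
$\chi$ over $\Gamma\times\Gamma$ with error at most $\delta$ for $D$.

A \emph{marked run} is a run in which some positions are marked. The comparator
ignores the marks. Let $z$ be a path from $\iota$ and let $B$ be a set of paths.
A marked run \emph{follows $(z,B)$} if it has the form $z\,b_0b_1b_2\cdots$ with
all $b_k\in B$, and the marked positions are exactly the last positions of
$z,b_0,b_1,\dots$. We call the $b_k$ its \emph{blocks}. Let $P_N(z,B)$ be the set
of marked runs that follow $(z,B)$ with all blocks of length at most $N$.

\begin{lem}\label{lem:schemes}
There is a countable set of \emph{schemes} $(z,B,\beta,\mu)$, where $z$ and $B$
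are as above, $\beta\in[0,1]$, and $\mu$ is an online function that adds marks to
runs, with the following properties.
\begin{enumerate}
\item[(a)] For all runs $\rho$ and $\pi$ on the same word, there is a scheme such
that $D(\rho,\pi)\leq\beta$ and $\mu(\pi)$ follows $(z,B)$.
\item[(b)] For every scheme and every $N$, there is a function $f$ of finite
lookahead that maps each $\alpha\in P_N(z,B)$ to a run on the same word with
$D(f(\alpha),\alpha)\geq\beta-2\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Define the \emph{type} of a path $v$ as
\[
\type(v)=\{(p,\chi(a,v),p')\mid a\text{ is a path from $p$ to $p'$ on the same
letters as }v\}.
\]
There are finitely many types. We do not assume that the type of a concatenation
is determined by the types of its parts.

\emph{The schemes.} Consider the tuples $(x,u,v_0,q,c,e)$ in which $x$ and $u$
are paths from $\iota$ on the same letters, $x$ ends in $q$, $uv_0$ is a path,
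$e=\type(v_0)$, and $(q,c,q)\in e$. There are countably many. Each gives a scheme
as follows. Let $z=uv_0$, and let
\begin{align*}
Y&=\{\text{paths }y\mid\text{for some path $v$, $vy$ is a path and }
   \type(v)=\type(vy)=e\},\\
B&=\{\text{paths }yv\mid y\in Y\text{ and }\type(v)=e\}.
\end{align*}
Let $E\subseteq(\Gamma\times\Gamma)^\omega$ consist of the weights of the pair
$(x,u)$ followed by infinitely many factors of colour $c$. Let $\beta$ be the
supremum of $D$ on $E$. Any two words of $E$ are $\approx_\chi$-related, so
\begin{equation}\label{eq:E}
\beta-\delta\leq D\leq\beta\quad\text{on }E.
\end{equation}

To define $\mu(\pi)$, put $n=|u|$. If $\pi$ does not start with $z$, mark
nothing. Otherwise mark the last position of $z$. After marking position $j-1$,
mark next the position $j'-1$, where $j'$ is least such that for some $i$ with
$j<i<j'$,
\begin{equation}\label{eq:mark}
\type(\pi[n..i))=\type(\pi[i..j'))=\type(\pi[n..j'))=e.
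\end{equation}
If there is no such $j'$, mark nothing more. This rule is online.

Whenever position $j-1$ is marked, $\pi[n..j)$ has type $e$. For the first mark
this path is $v_0$, and for later marks it follows from \eqref{eq:mark}. Hence,
in the situation of \eqref{eq:mark}, the path $v=\pi[n..j)$ witnesses that
$\pi[j..i)\in Y$, and so $\pi[j..j')\in B$. Therefore $\mu(\pi)$ follows $(z,B)$
whenever it has infinitely many marks.

\emph{Property (a).} By the pigeonhole principle and Ramsey's theorem, there are
positions $0<n_0<n_1<\cdots$, a state $q$, a colour $c$ and a type $e$ such that
every $\rho[0..n_k)$ ends in $q$, and for all $k<l$,
\[
\chi\bigl(\rho[n_k..n_l),\pi[n_k..n_l)\bigr)=c
\qquad\text{and}\qquad \type(\pi[n_k..n_l))=e.
\]
Then $(q,c,q)\in e$. Take the scheme given by $x=\rho[0..n_0)$, $u=\pi[0..n_0)$,
$v_0=\pi[n_0..n_1)$ and $q,c,e$. The weights of $(\rho,\pi)$ lie in $E$, so
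$D(\rho,\pi)\leq\beta$. For any $j\geq n_1$, condition \eqref{eq:mark} holds with
$i=n_k$ and $j'=n_{k+1}$ as soon as $n_k>j$. So $\mu(\pi)$ has infinitely many
marks.

\emph{Property (b).} Fix one decomposition $b=yv$ for each $b\in B$. Each
$\alpha\in P_N(z,B)$ then has the form
\[
\alpha=u\,v_0\,(y_0v_1)\,(y_1v_2)\cdots=u\,(v_0y_0)\,(v_1y_1)\cdots,
\]
with $y_k\in Y$ and $\type(v_k)=e$.

For each $y\in Y$ fix a witness $v^y$, so that $\type(v^y)=\type(v^yy)=e$. Since
$(q,c,q)\in e$, we can also fix a path $a^yg^y$ from $q$ to $q$, where $a^y$
reads the letters of $v^y$ and $g^y$ reads those of $y$, such that
\begin{equation}\label{eq:loop}
\chi(a^yg^y,\,v^yy)=c.
\end{equation}
The paths $v_k$ and $v^{y_k}$ have the same type. So there is a path $a_k$ on the
letters of $v_k$, with the same endpoints as $a^{y_k}$, such that
$\chi(a_k,v_k)=\chi(a^{y_k},v^{y_k})$. Choose it as a function of $(v_k,y_k)$,
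and put
\[
f(\alpha)=x\,(a_0g^{y_0})\,(a_1g^{y_1})\cdots.
\]
This is a run on the word of $\alpha$. Its part on $v_ky_k$ is known once the
block $y_kv_{k+1}$ is complete, so $f$ has lookahead $|v_0|+2N$.

In the pair $(f(\alpha),\alpha)$, replace every factor $(a_k,v_k)$ by
$(a^{y_k},v^{y_k})$. This changes $D$ by at most $\delta$. By \eqref{eq:loop} the
result lies in $E$. So \eqref{eq:E} gives
$D(f(\alpha),\alpha)\geq\beta-2\delta$.
\end{proof}

For a threshold $\theta$, the \emph{block game} $H(z,B,\theta)$ is played by
Builder and Rival. In round $i$, Builder picks the transition at position $i$ of
a run $\alpha$, and decides whether to mark it. Rival then picks the transition
at position $i$ of a run $\rho$, on the same letter. Builder wins if $\alpha$
follows $(z,B)$ and $D(\rho,\alpha)<\theta$.

\begin{lem}\label{lem:short}
If Builder wins $H(z,B,\theta)$, then for some $N$ he has a strategy all of whose
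plays satisfy $\alpha\in P_N(z,B)$ and $D(\rho,\alpha)<\theta+\delta$.
\end{lem}

\begin{proof}
Suppose that the two runs are at a pair of states $(p,p')$. A \emph{tactic} from
$(p,p')$ is a way for Builder to play up to and including his next marked round,
such that against every behaviour of Rival this round is reached and the block
that he has played lies in $B$. The \emph{outcome} of such a finite play consists
of the colour of the pair of paths played and the pair of states reached.

Rival has finitely many choices in each round. By K\"onig's lemma, each tactic
therefore has a bound on the length of its plays. For each $(p,p')$, and each set
$X$ that is the set of outcomes of some tactic from $(p,p')$, select one such
tactic. Only finitely many tactics are selected. Let $N$ bound the lengths of all
their plays.

Let $\tau$ be a winning strategy of Builder. It must begin by playing $z$, marked
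at its last position. The new strategy does the same. From then on it maintains,
alongside the real play, a \emph{virtual} play that is consistent with $\tau$,
ends with a marked round, and ends in the same pair of states as the real play.
Initially the two plays are equal.

Since $\tau$ is winning, its continuation from the virtual play up to the next
mark is a tactic. Let $X$ be its set of outcomes. In the real play, Builder uses
the tactic selected for the current states and $X$. The resulting outcome lies in
$X$. He can therefore extend the virtual play by a block that is consistent with
$\tau$ and has the same outcome. He then repeats this step.

In the real play, $\alpha\in P_N(z,B)$. The virtual play is consistent with
$\tau$, so $D<\theta$ on it. The two plays have the same initial part, and their
corresponding blocks have the same colours. They are thus
$\approx_\chi$-related, and $D<\theta+\delta$ on the real play.
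\end{proof}

\begin{prop}\label{prop:challengers}
Let $\A$ have an almost regular comparator $D$, and suppose that Eve wins
$G_1(\A)$. There is a countable set $T$ of challengers such that, for all runs
$\rho$ and $\pi$ on the same word,
\[
D(\rho,\pi)\leq\sup_{t\in T}D(t(\pi),\pi).
\]
\end{prop}

\begin{proof}
Fix $\delta>0$, a colouring of error at most $\delta$, and a scheme
$(z,B,\beta,\mu)$ from Lemma~\ref{lem:schemes}. We claim that Rival wins
$H(z,B,\beta-3\delta)$.

Following $(z,B)$ is a Borel condition, so by Lemma~\ref{lem:borel} the game is
determined. Suppose that Builder wins it. By Lemma~\ref{lem:short}, for some $N$
he has a strategy $\tau$ that ensures $\alpha\in P_N(z,B)$ and
$D(\rho,\alpha)<\beta-2\delta$. Take $f$ from Lemma~\ref{lem:schemes}(b). By
Lemma~\ref{lem:lookahead} and \eqref{eq:mono}, there is an online function $g$ on
$P_N(z,B)$ with
\[
D(g(\alpha),\alpha)\geq D(f(\alpha),\alpha)\geq\beta-2\delta.
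\]
Every prefix that $\tau$ produces extends to an element of $P_N(z,B)$, so Rival
can answer $\tau$ according to $g$. The resulting play has $\rho=g(\alpha)$,
which is a contradiction. This proves the claim.

Define a challenger $t$ by letting $t(\pi)$ be the answer of a fixed winning
strategy of Rival to $\mu(\pi)$. It is online because $\mu$ is. Whenever
$\mu(\pi)$ follows $(z,B)$, we have $D(t(\pi),\pi)\geq\beta-3\delta$.

Let $T$ consist of these challengers, for all $\delta\in\{1,\frac12,\frac13,
\dots\}$ and all schemes. Given $\rho$, $\pi$ and such a $\delta$,
Lemma~\ref{lem:schemes}(a) provides $t\in T$ with
$D(t(\pi),\pi)\geq D(\rho,\pi)-3\delta$. Let $\delta$ tend to $0$.
\end{proof}

\begin{thm}\label{thm:positive}
An automaton $\A$ with an almost regular comparator is \HD\ if and only if Eve
wins $G_2(\A)$. In particular, this holds for every almost regular value function
and every $\omega$-automatic preorder.
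\end{thm}

\begin{proof}
If $\A$ is \HD, Eve wins $G_2(\A)$ by following the resolver. Conversely, suppose
that she wins $G_2(\A)$, and hence $G_1(\A)$. Take $T$ from
Proposition~\ref{prop:challengers}, and let $r$ be the resolver that
Lemma~\ref{lem:merge} gives for $T$. For every word $w$ and run $\rho$ on $w$,
\[
D(\rho,r(w))\leq\sup_{t\in T}D\bigl(t(r(w)),r(w)\bigr)=0.\qedhere
\]
\end{proof}

The proof also shows what one token achieves on its own. For parity automata, the
following conclusion is the $\omega$-explorability of Hazard, Idir and Kuperberg
\cite{HIK26}.

\begin{cor}
If $\A$ has an almost regular value function and Eve wins $G_1(\A)$, then there
are resolvers $r_0,r_1,\dots$ with $\sup_j\Val(r_j(w))=\A(w)$ for every $w$.
\end{cor}

\begin{proof}
Take any resolver $r$, together with the resolvers $t\circ r$ for $t$ in the set
$T$ of Proposition~\ref{prop:challengers}. If a run $\rho$ on $w$ has
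$\Val(\rho)>\Val(r(w))$, that proposition gives
$\Val(\rho)\leq\sup_{t\in T}\Val(t(r(w)))$.
\end{proof}

\subsection{Solving $G_2$}
For $\omega$-automatic preorders, the characterisation removes the need for
determinisation.

\begin{thm}\label{thm:algo}
Given an automaton $\A$ and a deterministic parity automaton $\mathcal P$ that
recognises a preorder on its weight sequences, deciding whether $\A$ is \HD\ is
in \textsc{coNP}. It is in \textsc{PTime} if the number of priorities of
$\mathcal P$ is fixed, and in particular for every fixed $\omega$-automatic
preorder.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:positive} we may solve $G_2(\A)$ instead. A position records
the states of the three tokens, the choices made so far in the current round, and
the states of two copies of $\mathcal P$. These copies read $(\rho_1,\pi)$ and
$(\rho_2,\pi)$. The arena has polynomial size, and Eve's objective is a
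conjunction of two parity conditions. Deciding whether she wins such a game is in
\textsc{coNP}, and in \textsc{PTime} for a fixed number of priorities
\cite{CHP07}.
\end{proof}

The same bounds apply to best-value synthesis \cite{FLW20,BL21} for these
preorders. Deleting the outputs from the transition labels of a deterministic
specification gives an automaton over the inputs. That automaton is \HD\ exactly
when some implementation dominates every alternative behaviour on every input.

\section{The Limits of Token Games}\label{sec:negative}

\subsection{An automaton on which all token games fail}
Let $\Gamma=\{1,2,3\}$, and consider two acceptance conditions.
\begin{itemize}
\item $W$: the weight $3$ occurs finitely often, and the number of consecutive
$1$'s is bounded.
\item $W'$: the weight $3$ occurs finitely often, and the limit inferior of the
frequency of $2$ in the prefixes is positive.
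\end{itemize}
The first is the finitary parity condition \cite{CHH09} on these priorities: for
some bound, almost every odd priority is followed within that bound by a larger
even one. The second combines a coB\"uchi condition with a strict limit-average
threshold.

The automaton $\F$ has letters $\#,\mathsf a,\mathsf b$ and states
$\iota,p_{\mathsf a},p_{\mathsf b}$. For $\sigma\in\{\mathsf a,\mathsf b\}$, with
$\bar\sigma$ the other of these two letters, its transitions are
\[
\begin{array}{lll}
\iota\xrightarrow{\#:1}\iota, &
\iota\xrightarrow{\#:1}p_\sigma, &
\iota\xrightarrow{\sigma:2}\iota,\\[4pt]
p_\sigma\xrightarrow{\#:2}p_\sigma,\quad &
p_\sigma\xrightarrow{\sigma:2}\iota,\quad &
p_\sigma\xrightarrow{\bar\sigma:3}\iota.
\end{array}
\]
A word splits into \emph{phases} $\#^n\sigma$ with $n\geq0$, possibly followed by
a last phase $\#^\omega$. Every run starts every phase in $\iota$. It may wait
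there, seeing $1$'s, or predict the letter that ends the phase. A wrong
prediction yields a $3$.

\begin{thm}\label{thm:counter}
With either $W$ or $W'$ as its acceptance condition, $\F$ is not \HD, while Eve
wins $G_k(\F)$ for every $k$.
\end{thm}

\begin{proof}
On any word, consider the run that makes its prediction at the first $\#$ of each
phase, correctly if the phase ends. It sees no $3$ and no two consecutive $1$'s.
So every word is accepted under both conditions.

Against any resolver, play $\#$ when its run is in $\iota$, and $\bar\sigma$ when
its run is in $p_\sigma$. The run either ends in $1^\omega$ or sees infinitely
many $3$'s. It violates both conditions, so $\F$ is not \HD.

We turn to $G_k(\F)$. The \emph{score} of a token of Adam is the least $m\geq1$
such that its run so far has at most $m$ occurrences of $3$ and, in addition,
\begin{itemize}
\item for $W$, has at most $m$ consecutive $1$'s;
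\item for $W'$, has at least $n/m-m$ occurrences of $2$ in its prefix of length
$n$, for every $n$ up to its current length.
\end{itemize}
Scores never decrease. A token's score is bounded exactly when its run is
accepting. The \emph{leader} is the token of least score, with ties broken by
index. When Eve is in $\iota$ and the letter is $\#$, she moves to the state that
the leader occupies at the start of the round. All her other moves are forced.

Suppose that some run of Adam is accepting. Bounded scores stabilise and the
others tend to infinity. So eventually the leader is a fixed token, whose run is
accepting and sees no more $3$'s.

If the word ends in $\#^\omega$, this leader eventually stays in some $p_\sigma$.
Eve then leaves $\iota$, if she has not already done so. Her weights end in
$2^\omega$ and she wins.

Otherwise, consider any sufficiently late phase. Eve only makes a prediction that
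the leader has made, so she sees no $3$. She leaves $\iota$ one step after the
leader, unless the phase ends first, so she sees at most one more $1$ than the
leader. As the phase ends with a $2$, her run satisfies $W$ if the leader's does.

For $W'$, suppose that the leader sees $n$ occurrences of $2$ in such a phase.
Eve sees at least $\max(1,n-1)\geq n/2$ of them. Within the phase, she is never
more than one occurrence behind. So her lower frequency of $2$ is at least half
of the leader's, and is positive.
\end{proof}

\subsection{No larger robust class has the $2$-token property}
We show that the condition $W$ arises from every function that is not almost
regular. The game below is the congruence game of \cite[Section~4]{BKSZ20}, with
a real-valued payoff.

\begin{thm}\label{thm:maximal}
If a robust class $\Cl$ contains a function that is not almost regular, then it
contains the indicator of $W$.
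\end{thm}

\begin{proof}
Take $F\in\Cl$, over an alphabet $\Omega$, and $\varepsilon\in(0,1)$ such that no
colouring has error at most $\varepsilon$ for $F$. Given
$x\in\{1,2,3\}^\omega$, two players, Max and Min, make five moves.
\begin{enumerate}
\item Max picks an infinite family of disjoint finite nonempty intervals of
positions.
\item Min picks finite nonempty intervals $I_0<J_0<I_1<J_1<\cdots$. Each $I_k$
must belong to Max's family, and $x$ must equal $1$ throughout each $J_k$.
\item Max picks words $u_k\in\Omega^+$ with $|u_k|\leq|I_k|$.
\item Min picks words $v_k\in\Omega^+$ with $|v_k|\leq|J_k|$.
\item Max picks indices $k_0<k_1<\cdots$.
\end{enumerate}
The payoff is $|F(u_{k_0}u_{k_1}\cdots)-F(v_{k_0}v_{k_1}\cdots)|$. Let $V(x)$ be
the value obtained by taking suprema over Max's moves and infima over Min's, in
this order, with $\inf\emptyset=1$.

\emph{The function $V$ is in $\Cl$.} Encode each move by a labelling of the
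positions over a finite alphabet. Intervals are encoded by labelling their
positions and their endpoints. The words $u_k$ and $v_k$ are written in $I_k$ and
$J_k$, padded with blanks. The last move labels all positions of $I_k$ and $J_k$
for the selected indices $k$.

The legality of each move, given $x$ and the earlier moves, is an
$\omega$-regular condition. The two arguments of $F$ are images of the joint
labelling under morphisms that keep the relevant selected letters and erase the
rest. So the payoff is in $\Cl$, by (R3) and (R2).

Now eliminate the moves from last to first. Let $L$ be the indicator of the
legality of the current move, and let $V'$ be the function obtained so far. For a
move of Max take the supremum of $\min(L,V')$ over its labelling. For a move of
Min take the infimum of $\max(1-L,V')$. By (R1), (R2) and (R4), each step stays
in $\Cl$.

\emph{If $x$ has arbitrarily many consecutive $1$'s, then $V(x)=0$.} Min chooses
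intervals with $|J_k|\geq|I_k|$, and later plays $v_k=u_k$.

\emph{Otherwise $V(x)\geq\varepsilon/2$.} Max picks intervals whose lengths tend
to infinity. If Min has no legal answer, the value is $1$. If she has one, Max
picks the $u_k$ so that every word of $\Omega^+$ occurs infinitely often. The
$J_k$ have bounded length, so Min's words $v_k$ come from a finite set. For each
$u\in\Omega^+$, choose $\chi(u)$ in this set such that
$(u_k,v_k)=(u,\chi(u))$ for infinitely many $k$.

The map $\chi$ is a colouring, so its error is not at most $\varepsilon$. There
are thus words $a_i,a'_i\in\Omega^+$ with $\chi(a_i)=\chi(a'_i)$ for all $i$ and
$|F(a_0a_1\cdots)-F(a'_0a'_1\cdots)|>\varepsilon$. One of these two values, say
the first, differs from $F(\chi(a_0)\chi(a_1)\cdots)$ by more than
$\varepsilon/2$. Max picks increasing indices $k_i$ with
$(u_{k_i},v_{k_i})=(a_i,\chi(a_i))$, and the payoff exceeds $\varepsilon/2$.

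It follows that $\min(1,2V/\varepsilon)\in\Cl$ is the indicator of having
boundedly many consecutive $1$'s. Its minimum with the indicator of ``finitely
many $3$'s'' is the indicator of $W$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If all functions of $\Cl$ are almost regular, apply Theorem~\ref{thm:positive}.
Otherwise $\Cl$ contains $W$ by Theorem~\ref{thm:maximal}, and
Theorem~\ref{thm:counter} gives a counterexample. The almost regular functions
form a robust class by Proposition~\ref{prop:robust}.
\end{proof}

\section{Conclusions}
The $2$-token characterisation does not depend on parity conditions, on
positional strategies, or on a total order of runs. It is enough that finite
factors fall into finitely many interchangeable classes at every precision. Among
robust classes of value functions, this is also necessary.

The necessity concerns classes, and does not classify individual value functions.
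Limit-average, for example, is not almost regular. Any colouring identifies some
$1^n$ and $1^m$ with $m\geq2n$, and then the related words $(1^n0^n)^\omega$ and
$(1^m0^n)^\omega$ have values $\frac12$ and at least $\frac23$. Our results show
that two tokens fail in every robust class that contains limit-average. They do
not address the question in \cite{BL23} about limit-average automata on their
own.

A characterisation gives an algorithm only where $G_2$ can be solved. We have
done this for $\omega$-automatic preorders. We do not settle it for discounted
sums with multiple discount factors, where $G_2$ compares runs that are
discounted differently.

\begin{thebibliography}{BKLS20}

\bibitem[ABK16]{ABK16}
Almagor, Boker and Kupferman.
Formally reasoning about quality.
\emph{J. ACM}, 63(3), 2016.

\bibitem[AJP24]{AJP24}
Acharya, Jurdzi\'nski and Prakash.
Lookahead games and efficient determinisation of history-deterministic B\"uchi
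automata.
In \emph{ICALP}, 2024. arXiv:2404.17530.

\bibitem[BCV22]{BCV22}
Bansal, Chaudhuri and Vardi.
Comparator automata in quantitative verification.
\emph{Logical Methods in Computer Science}, 18(3), 2022.

\bibitem[BGR25]{BGR25}
Bruy\`ere, Grandmont and Raskin.
Games with $\omega$-automatic preference relations.
arXiv:2503.04759, 2025.

\bibitem[BK18]{BK18}
Bagnol and Kuperberg.
B\"uchi good-for-games automata are efficiently recognizable.
In \emph{FSTTCS}, 2018.

\bibitem[BKLS20]{BKLS20}
Boker, Kuperberg, Lehtinen and Skrzypczak.
On succinctness and recognisability of alternating good-for-games automata.
arXiv:2002.07278, 2020.

\bibitem[BKSZ20]{BKSZ20}
Boja\'nczyk, Kelmendi, Stefa\'nski and Zetzsche.
Extensions of $\omega$-regular languages.
In \emph{LICS}, 2020. arXiv:2002.09393.

\bibitem[BL21]{BL21}
Boker and Lehtinen.
History determinism vs.\ good for gameness in quantitative automata.
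In \emph{FSTTCS}, 2021.

\bibitem[BL23]{BL23}
Boker and Lehtinen.
Token games and history-deterministic quantitative automata.
\emph{Logical Methods in Computer Science}, 19(4), 2023.

\bibitem[CHH09]{CHH09}
Chatterjee, Henzinger and Horn.
Finitary winning in $\omega$-regular games.
\emph{ACM Trans. Comput. Log.}, 11(1), 2009.

\bibitem[Cho74]{Cho74}
Choueka.
Theories of automata on $\omega$-tapes: a simplified approach.
\emph{J. Comput. Syst. Sci.}, 8(2), 1974.

\bibitem[CHP07]{CHP07}
Chatterjee, Henzinger and Piterman.
Generalized parity games.
In \emph{FoSSaCS}, 2007.

\bibitem[Col09]{Col09}
Colcombet.
The theory of stabilisation monoids and regular cost functions.
In \emph{ICALP}, 2009.

\bibitem[FLW20]{FLW20}
Filiot, L\"oding and Winter.
Synthesis from weighted specifications with partial domains over finite words.
In \emph{FSTTCS}, 2020.

\bibitem[HIK26]{HIK26}
Hazard, Idir and Kuperberg.
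Explorable parity automata.
\emph{Logical Methods in Computer Science}, 22(4), 2026.

\bibitem[HKT12]{HKT12}
Holtmann, Kaiser and Thomas.
Degrees of lookahead in regular infinite games.
\emph{Logical Methods in Computer Science}, 8(3), 2012.

\bibitem[HP06]{HP06}
Henzinger and Piterman.
Solving games without determinization.
In \emph{CSL}, 2006.

\bibitem[Kec95]{Kec95}
Kechris.
\emph{Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem[LP25]{LP25}
Lehtinen and Prakash.
The 2-token theorem: recognising history-deterministic parity automata
efficiently.
In \emph{STOC}, 2025. arXiv:2503.24244.

\bibitem[Mar75]{Mar75}
Martin.
Borel determinacy.
\emph{Annals of Mathematics}, 102(2), 1975.

\bibitem[McN66]{McN66}
McNaughton.
Testing and generating infinite sequences by a finite automaton.
\emph{Information and Control}, 9(5), 1966.

\end{thebibliography}

\end{document}
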